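# Wavefront Sensing with a Quantum Gas beyond the Local Density Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to recover an optical wavefront from blurred images of a quantum gas whose response to light is unknown, nonlinear and nonlocal. The gas is assumed to be in equilibrium, but no local density approximation is made. Averaging over phase masks cancels the unknown free energy and leaves a measurable quadratic form that is maximal at the true wavefront. For any interacting gas, and for aberrations of any strength that the modulator can represent, the root-mean-square error after $S$ images per illuminated window falls as $S^{-1/2}$ with no systematic floor. Apart from photon noise, the asymptotic covariance is within an explicit factor of the quantum Cramér-Rao bound for an observer who knows the Hamiltonian. This factor tends to one in the classical regime. All results are analytical, and no experiment or simulation is reported.

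## I. Introduction

Shaped light fields are a principal tool for controlling individual atoms and ions [1]. Their quality is limited by aberrations, some of which arise in objectives and vacuum windows behind which no camera can be placed. These have to be measured with the particles themselves. Phase shift interferometry (PSI) between patches of a spatial light modulator (SLM) [2,3] has been used for this purpose with a quantum gas microscope [4] and with a single ion [5]. A single atom can also be scanned through the light field [6].

Hill *et al.* [7] brought PSI to a bulk gas of about 100 atoms. They reached an rms accuracy of $0.03\lambda$ with an imaging resolution five times coarser than the tweezer being corrected. Their derivation requires the density at each point to be a function of the intensity at that point. It is exact when this function is a polynomial whose degree is at least two below the number of phase steps. They note that this local density approximation (LDA) is not well justified for their gas, and they suppress the resulting deviations by masking and outlier rejection. They also identify optical power as the limit on finer sampling. Wavefront sensors with recovery guarantees exist [8,9], but the guarantees assume a detector that records the intensity.

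Here we remove the LDA and the polynomial condition. We construct an estimator that is exact for every equilibrium gas, and we bound its distance from the quantum limit. To our knowledge, neither guarantee was previously available for a many-body wavefront sensor.

Several ingredients are known. The basic inequality is the variational principle of Hohenberg, Kohn and Mermin [10], summed around a cycle as in Rockafellar's cyclic monotonicity [11]. Such sums have been used for estimation in econometrics [12] and for testing thermodynamic data [13]. Random probes are known to neutralize an unknown pointwise nonlinearity [14]. Our masks combine multidither modulation [15] with randomized lattice rules [16], and the final optimization is an angular synchronization problem [17]. The new observation is that an aberration merely translates the torus of SLM phases. The mask-averaged free energy therefore does not depend on it, and the variational inequality becomes an exact estimator.

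Section II states the assumptions and Sec. III develops the technique. Section IV gives its accuracy and precision, and Sec. V discusses its limits. The longer proofs are in the appendices.

## II. Experimental setting

**Light.** As in Ref. [7], the SLM lies in the Fourier plane of a two-dimensional gas. We divide the aperture into $K$ segments, which may be as small as single pixels. In each run a set $A$ of segments, called a window, sends light to the atoms. A pupil phase $\psi$ produces the potential $-U_\psi$, where

$$
U_\psi(\mathbf x)=\Big|\int_A a(\mathbf x')\,e^{i\psi(\mathbf x')}e^{2\pi i\,\mathbf x\cdot\mathbf x'/\lambda f}\,d^2x'\Big|^2 . \tag{1}
$$

Here $f$ is the focal length, and the amplitude $a\ge0$ is known up to an overall factor. If $\psi$ equals a constant $\psi_p$ on each segment $p$, then

$$
U_\psi=\sum_{p,q\in A}e^{i(\psi_q-\psi_p)}g_{pq},\qquad g_{pq}=e_p^*e_q, \tag{2}
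$$

where $e_p\not\equiv0$ is the unaberrated field of segment $p$. We call the known functions $g_{pq}$ templates. With a mask $\theta$ on the SLM, the atoms see $U_{\theta+W}$, where $W$ is the unknown wavefront. We assume that any two segments are linked by a chain of overlapping windows.

**Gas.** We say that the gas is *in equilibrium* if its mean density $n_U$ is the unique minimizer in

$$
F[U]=\min_n\Big\{G[n]-\int nU\Big\}, \tag{3}
$$

for some functional $G$ that does not depend on the mask. We take $F$ finite, the mean atom number bounded, and $n_U$ measurable in the mask. The functional $G$ is never needed. Equation (3) covers Gibbs states at fixed temperature or fixed entropy and nondegenerate ground states, in any background potential. It includes the LDA with any continuous nondecreasing equation of state.

For statistical statements we specialize to a *thermal gas*. This consists of $N$ atoms of mass $m$ with Hamiltonian $H=H_0-\sum_jU(\mathbf x_j)$. Besides the kinetic energy, $H_0$ contains a confining potential and interactions, which depend only on positions and spins. The state $\rho_U$ is either a Gibbs state at $T>0$ (with $k_B=1$), or a nondegenerate ground state whose gap is at least $\Delta>0$ for all masks. We set

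$$
\varepsilon_0=T\quad(T>0),\qquad \varepsilon_0=\Delta/2\quad(T=0).
$$

**Imaging.** Each atom yields a Poisson number of detected photons with mean $\nu$. The photons are displaced independently according to a known point spread function $h$, with transfer function $\hat h(\mathbf k)=\int h\,e^{i\mathbf k\cdot\mathbf x}$.

A template $g=\int\hat g(\mathbf k)e^{i\mathbf k\cdot\mathbf x}d^2k$ contains only the wave vectors set by distances within a window. We require $\hat h\neq0$ on this compact set, so small windows suit coarse imaging. Let $g^\sharp$ be the bounded function with spectrum $\hat g/\hat h$. From one image we form

$$
X[g]=\frac1\nu\sum_{\text{photons}}g^\sharp(\mathbf y),\qquad \mathbb E\,X[g]=\int n\,g, \tag{4}
$$

where $\mathbf y$ is the photon position. The expectation follows from $\int h(\boldsymbol\xi)g^\sharp(\mathbf x+\boldsymbol\xi)d^2\xi=g(\mathbf x)$. Different runs are independent given their masks.

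## III. Wavefront detection technique

Using $n_U$ as a trial density for another potential $U'$ gives

$$
D(U,U')\equiv F[U]-F[U']+\int n_U\,(U-U')\ \ge\ 0. \tag{5}
$$

Equality implies $n_U=n_{U'}$. For a thermal gas, $D$ is the work dissipated in a sudden switch from $U$ to $U'$, and it vanishes only if $U=U'$ (Appendix A). We will choose masks for which the two unknown free energies cancel.

### A. Relative phase of two patches

Consider the measurement of Ref. [7]. Two segments have phase difference $\Delta\varphi=\varphi_2-\varphi_1$, and the second receives the extra phase $\delta_t=\delta_0+2\pi t/S$, for $t=0,\dots,S-1$. Let $n_t$ be the resulting densities. Instead of extracting a phase at each point, we first integrate against the template:

$$
Z_S=\frac1S\sum_t e^{i\delta_t}\int n_t\,g_{12}. \tag{6}
$$

**Theorem 1.** *For every gas in equilibrium and every $S\ge3$, either $Z_S=0$ or*

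$$
\big|\arg\big(Z_Se^{i\Delta\varphi}\big)\big|\le\pi/S . \tag{7}
$$

*The average $Z$ of $Z_S$ over a uniform offset $\delta_0$ satisfies $Z=|Z|e^{-i\Delta\varphi}$ exactly. For a thermal gas, neither $Z_S$ nor $Z$ vanishes.*

*Proof.* Put $\zeta=Z_Se^{i\Delta\varphi}$ and $\tau=2\pi/S$. The step-dependent part of the potential is $2\,\mathrm{Re}\,[e^{i(\delta_t+\Delta\varphi)}g_{12}]$. Sum Eq. (5) around the cycle of steps in either direction. The free energies cancel, leaving

$$
0\le\frac1S\sum_tD(U_t,U_{t\pm1})=2(1-\cos\tau)\,\mathrm{Re}\,\zeta\pm2\sin\tau\,\mathrm{Im}\,\zeta .
$$

Hence $|\mathrm{Im}\,\zeta|\le\tan(\pi/S)\,\mathrm{Re}\,\zeta$, which is Eq. (7). This inequality survives averaging over $\delta_0$. The average does not depend on $S$, so letting $S\to\infty$ shows that it is real and nonnegative.

For a thermal gas, $\mathrm{Re}\,\zeta=0$ would make every $D$ vanish and all $U_t$ coincide. This is impossible for $S\ge3$, because $g_{12}$ is a product of nonzero analytic functions. ∎

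An example shows why the order of operations matters. Take a classical ideal gas with fixed atom number and unperturbed density $n_0$. To first order in the light, the first harmonic of its density is

$$
e^{-i\Delta\varphi}\,n_0\,(g_{12}-\bar g_{12})^*/T,
$$

where the bar denotes an average over the cloud. The pointwise phase differs from the optical phase by $\arg(1-\bar g_{12}/g_{12})$, however weak the light is. Integration against $g_{12}$ gives $e^{-i\Delta\varphi}$ times a positive variance, so the local errors cancel.

Reference [7] recorded at least 120 images per pair, spread over six steps. Spreading them over 120 distinct steps bounds the error caused by the atomic response by $\lambda/240\approx0.004\lambda$ per pair, for every equilibrium gas with nonzero signal. The phase is also determined modulo $2\pi$ rather than $\pi$.

### B. Wavefront recovery

We now allow windows of any size. For each window we take $S$ images, with $S$ prime, using the masks

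$$
\theta_p^{(t)}=\vartheta_p+2\pi r_pt/S,\qquad t=0,\dots,S-1. \tag{8}
$$

The offsets $\vartheta_p\in[0,2\pi)$ and the integers $r_p\in\{0,\dots,S-1\}$ are independent and uniformly distributed. For $p\ne q$ in $A$ we compute

$$
\widehat M^A_{pq}=\frac1S\sum_te^{i(\theta_q^{(t)}-\theta_p^{(t)})}X_t[g_{pq}], \tag{9}
$$

and we set all other entries to zero. With the Hermitian matrix $\widehat M=\sum_A\widehat M^A$, the wavefront estimate $\hat\varphi$ is a maximizer of

$$
\widehat Q(\psi)=\sum_{p\ne q}e^{i(\psi_q-\psi_p)}\widehat M_{pq}. \tag{10}
$$

Symbols without hats denote expectation values, and $\langle\cdot\rangle$ is the average over independent uniform phases $\theta_p$. Let $\Gamma$ be the graph that joins $p$ and $q$ whenever $M^A_{pq}\neq0$ for some $A$.

**Theorem 2.** *For every gas in equilibrium and every wavefront $W$,*

$$
Q(\psi)=\mathrm{const}-\sum_A\big\langle D(U_{\theta+W},U_{\theta+\psi})\big\rangle . \tag{11}
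$$

*If $W$ equals a constant $\varphi_p$ on each segment, then $\varphi$ is a global maximizer of $Q$. It is the only one, up to a common phase, if and only if $\Gamma$ is connected. For a thermal gas, $\Gamma$ is always connected.*

*Proof.* Each mask in Eq. (8) is uniformly distributed. By Eqs. (2) and (4), $Q(\psi)$ therefore equals $\sum_A\langle\int n_{\theta+W}U_{\theta+\psi}\rangle$ up to a constant. Equation (5) gives

$$
\int n_{\theta+W}U_{\theta+\psi}=\int n_{\theta+W}U_{\theta+W}+F[U_{\theta+W}]-F[U_{\theta+\psi}]-D .
$$

The first two terms do not contain $\psi$. The average of the third does not depend on $\psi$, because $\theta+\psi$ is again uniform. This proves Eq. (11). Since $D\ge0$ and $D(U,U)=0$, it follows that $\varphi$ is a maximizer. Uniqueness and connectivity are proved in Appendix B. ∎

Equation (11) also covers a wavefront that varies within the segments. In that case the maximizer of $Q$ is the best segmentwise approximation to $W$, as measured by the mean dissipated work. From here on we take $W=\varphi$ unless stated otherwise.

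With suitable windows, no nonconvex search is needed. Theorem 2 applies to each window separately, and maximizing over a single phase gives

$$
\varphi_q=\arg\sum_{p\in A\setminus\{q\}}M^A_{qp}\,e^{i\varphi_p}. \tag{12}
$$

For a thermal gas the sum is nonzero, since the maximizer is unique. Suppose every $q>1$ has a window consisting of $q$ and some earlier segments. Then Eq. (12) reconstructs the whole wavefront in one pass.

## IV. Results

### A. Accuracy

We measure the error by

$$
\sigma^2=\min_c\frac1K\sum_p\big|e^{i\hat\varphi_p}-e^{i(\varphi_p+c)}\big|^2 .
$$

For small errors, $\sigma\lambda/2\pi$ is the rms wavefront error.

**Theorem 3.** *For every thermal gas and choice of windows there are constants $\gamma>0$ and $c_0$, independent of $\varphi$ and $S$, such that*

$$
\sigma\le\frac2\gamma\,\|\widehat M-M\|,\qquad \mathbb E\,\sigma^2\le\frac{c_0}{S}, \tag{13}
$$

*where $\|\cdot\|$ is the operator norm.*

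The proof is in Appendix C. The error has no floor, and it requires neither small phase differences between neighbors nor repeated rounds of correction.

The first inequality holds for any Hermitian $\widehat M$, so it also controls calibration errors. For example, suppose $W$ deviates from $\varphi$ by at most $b$ within the segments. The proofs of Theorems 2 and 3 do not use that $a$ is real, so this deviation can be absorbed into $a$. The true and assumed templates then differ by at most $2b\,e_p(0)e_q(0)$, which adds a term of order $b$ to $\widehat M-M$.

### B. Benchmarking against the quantum limit

We next ask how much precision is lost by not knowing $H_0$. In this subsection, matrices act on real vectors $u$ with $\sum_pu_p=0$, which removes the common phase. Put $\alpha=\theta+\varphi$ and

$$
J_{pq}=e^{i(\varphi_q-\varphi_p)}M_{pq},\qquad v=\sum_pu_p\,\frac{\partial U_\alpha}{\partial\alpha_p}.
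$$

We define three symmetric matrices by

$$
\begin{aligned}
u^TLu&=\sum_{p\neq q}\mathrm{Re}\,J_{pq}\,(u_p-u_q)^2,\\
u^TBu&=\frac{\hbar^2}{m}\sum_A\Big\langle\int n_\alpha|\nabla v|^2\Big\rangle,\\
u^TRu&=\frac1\nu\sum_A\Big\langle\int (h*n_\alpha)\,(v^\sharp)^2\Big\rangle .
\end{aligned} \tag{14}
$$

None of them depends on $\varphi$. The matrix $L$ is the curvature of $Q$ at its maximum. It is positive definite and can be estimated from the data. The matrix $R$ describes photon noise.

Let $E_*^2$ be the largest eigenvalue of $L^{-1}B$. Appendix D shows that $E_*$ is an rms energy of the excitations to which the fringes couple. Finally, let $\varepsilon(E)=(E/2)\coth(E/2T)$, which equals $|E|/2$ at $T=0$.

**Theorem 4.** *Consider a thermal gas.*

*(i) As $S\to\infty$, $\sqrt S(\hat\varphi-\varphi)$ converges in distribution to a centered Gaussian whose covariance satisfies*

$$
\Sigma\ \preceq\ \varepsilon(E_*)\,L^{-1}+L^{-1}RL^{-1}. \tag{15}
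$$

*(ii) Suppose an observer knows $H_0$ and $T$, chooses any $S$ masks per window in advance, and makes any joint quantum measurement on all the clouds. The covariance of any locally unbiased estimator, averaged uniformly over $\varphi$, satisfies*

$$
S\,\overline{\mathrm{Cov}}\ \succeq\ \varepsilon_0\,L^{-1}. \tag{16}
$$

The imaging resolution enters Eq. (15) only through $R$, which falls as $1/\nu$. The remaining term exceeds the limit (16) by the factor

$$
\frac{\varepsilon(E_*)}{\varepsilon_0}=
\begin{cases}
\dfrac{E_*}{2T}\coth\dfrac{E_*}{2T}\ \le\ 1+\dfrac{E_*^2}{12T^2}, & T>0,\\[2mm]
E_*/\Delta, & T=0.
\end{cases} \tag{17}
$$

For $E_*\ll T$ and many photons, blurred images of an uncharacterized gas are thus asymptotically as informative as the best measurement on a fully characterized one. At $T=0$ the factor is one if the fringes couple only to excitations at the gap energy.

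### C. Calibration and optical power

More can be said if the gas is *inversion symmetric*, meaning that replacing $U(\mathbf x)$ by $U(-\mathbf x)$ replaces $n(\mathbf x)$ by $n(-\mathbf x)$.

**Proposition 5.** *Let the gas be inversion symmetric, whether or not it is in equilibrium.*

*(i) For any window, any $p\ne q$ in it, and any bounded $g$ with $g(-\mathbf x)=g(\mathbf x)^*$,*

$$
\Big\langle e^{i(\theta_q-\theta_p)}\int n_{\theta+\varphi}\,g\Big\rangle=\kappa\,e^{-i(\varphi_q-\varphi_p)},\qquad\kappa\in\mathbb R. \tag{18}
$$

*For a thermal gas at $T>0$ and $g=g_{pq}$, the factor $\kappa$ vanishes at most at isolated laser powers.*

*(ii) For a thermal gas, $Y_{pq}=e^{i(\varphi_p-\varphi_q)}$ is the unique solution of the convex problem of maximizing $\mathrm{Tr}(MY)$ over $Y\succeq0$ with unit diagonal.*

The proof is in Appendix E. Part (i) removes the need to calibrate $a$ and $h$. Take $g=e^{i\mathbf k\cdot\mathbf x}$, where $\mathbf k$ is the fringe wave vector of neighboring segments, and apply it to the raw image. Blur multiplies Eq. (18) by $\hat h(\mathbf k)$, which is common to all horizontal pairs, and likewise to all vertical pairs. Wherever the measured signal is nonzero, we obtain the shears modulo $\pi$, up to one constant per direction. These constants amount to a tilt, which only displaces the trap.

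Since only the longest fringes need to be resolved, the whole aperture can now be lit. For uniform amplitude, $s$ square segments of side $d$ give the mean central depth

$$
\langle U(0)\rangle=s\,a^2d^4 .
$$

This falls as $d^4$ for a pair of patches, but only as $d^2$ for a window of fixed area. For the 630-pixel aperture of Ref. [7], segments of 13 pixels give at least the mean depth of two 70-pixel patches, with about 29 times as many sampling points. This comparison concerns trap depth and says nothing about the number of images needed.

## V. Summary and discussion

We have shown that an equilibrium gas is an exact wavefront sensor even when its response is nonlocal and unknown. For two patches, the only change to standard PSI is to integrate against the optical interference term before taking the phase. For larger windows, the true wavefront is the unique maximizer of a measured quadratic form. The error decreases as $S^{-1/2}$, and apart from photon noise its asymptotic covariance is within the factor (17) of the quantum limit.

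These guarantees hold within the scalar, planar model of Sec. II. We do not claim a measured accuracy below the $0.03\lambda$ of Ref. [7], a figure that also contains noise and interpolation errors. Theorem 4 is asymptotic at fixed $K$, and its lower bound does not cover adaptively chosen masks.

The main experimental condition is that $G$ be independent of the mask. Evaporating in the SLM potential, as in Ref. [7], can violate this by making the atom number depend on the mask. Cooling first and then raising the potential quasistatically, without loss, satisfies it. If evaporation in the potential is kept, Eq. (18) still applies as long as the sequence is inversion symmetric.

## Appendix A: Properties of a thermal gas

A thermal gas satisfies Eq. (3), with $G[n]$ the infimum of $\mathrm{Tr}\,\rho(H_0+T\ln\rho)$ over states of density $n$ [10].

For $T>0$, inserting $T\ln\rho_U=F[U]-H$ shows that

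$$
D(U,U')=T\,\mathrm{Tr}\,\rho_U(\ln\rho_U-\ln\rho_{U'}).
$$

For $T=0$, $D$ is the mean excitation energy of the ground state $\Psi_U$ in the potential $U'$. Hence

$$
D\ge\Delta\big(1-|\langle\Psi_U|\Psi_{U'}\rangle|^2\big)=\frac\Delta4\|\rho_U-\rho_{U'}\|_1^2 .
$$

With Pinsker's inequality for $T>0$, both cases give

$$
D(U,U')\ge\frac{\varepsilon_0}{2}\,\|\rho_U-\rho_{U'}\|_1^2. \tag{A1}
$$

Suppose $D=0$. The two states then coincide, so the two Hamiltonians share a ground state. Subtracting the eigenvalue equations shows that $\sum_j(U-U')(\mathbf x_j)$ is constant on a set of positive measure. This function is real analytic by Eq. (1), so it is constant everywhere. Both potentials vanish at infinity, and therefore $U=U'$.

The optical potential is a bounded operator that is analytic in the segment phases and in the laser power. The state is therefore real analytic in these parameters. This follows from the Dyson expansion at $T>0$ and from nondegenerate perturbation theory at $T=0$.

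## Appendix B: Uniqueness of the maximum

Write $\psi=\varphi+w$ and

$$
J^A_{pq}=e^{i(\varphi_q-\varphi_p)}M^A_{pq}=\Big\langle e^{i(\alpha_q-\alpha_p)}\int n_\alpha g_{pq}\Big\rangle .
$$

Shifting the uniform variable $\alpha$ gives

$$
\Big\langle e^{i(\alpha_q-\alpha_p)}\int(n_\alpha-n_{\alpha+w})\,g_{pq}\Big\rangle=\big(1-e^{i(w_p-w_q)}\big)J^A_{pq}. \tag{B1}
$$

If $\varphi+w$ is a maximizer, Eq. (11) implies $n_\alpha=n_{\alpha+w}$ for almost every $\alpha$ in every window. By Eq. (B1), $w_p=w_q$ modulo $2\pi$ on each edge of $\Gamma$. Thus $w$ is constant if $\Gamma$ is connected. If $\Gamma$ is disconnected, shifting the phases of one component leaves $Q$ unchanged.

Now take a thermal gas. Suppose some window splits into two nonempty parts with $M^A_{pq}=0$ between them. Let $w=\pi$ on one part and $w=0$ on the other. The contribution of this window to $Q$ is unchanged, so $\langle D\rangle=0$. By Appendix A, $U_\alpha=U_{\alpha+w}$ for almost every $\alpha$.

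Comparing Fourier coefficients in $\alpha$ gives $g_{pq}\equiv0$ for $p$ and $q$ in different parts. This is impossible for a product of nonzero analytic functions. Every window is therefore connected, and so is $\Gamma$. This completes the proof of Theorem 2.

## Appendix C: Error after finitely many images

**Growth away from the maximum.** The modulus of the left side of Eq. (B1) is at most $N\|g_{pq}\|_\infty\langle\|\rho_\alpha-\rho_{\alpha+w}\|_1\rangle$. Equation (A1) and the Cauchy-Schwarz inequality then give

$$
Q(\varphi)-Q(\varphi+w)\ \ge\ \frac{\varepsilon_0\,|M^A_{pq}|^2}{2N^2\|g_{pq}\|_\infty^2}\,\big|e^{iw_p}-e^{iw_q}\big|^2
$$

for every $A$ and every $p\ne q$ in $A$. Applying the triangle inequality along paths in the connected graph $\Gamma$, we find $\gamma>0$ such that

$$
Q(\varphi)-Q(\varphi+w)\ge\gamma\min_c\sum_p\big|e^{iw_p}-e^{ic}\big|^2. \tag{C1}
$$

The constant is independent of $\varphi$ because $|M^A_{pq}|$ is. For small $w$, Eq. (C1) gives $L\succeq2\gamma$.

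Let $\hat z_p=e^{i\hat\varphi_p}$ and $z_p=e^{i(\varphi_p+c)}$, with $c$ the minimizer in the definition of $\sigma$. Put $\delta M=\widehat M-M$. Since $\widehat Q(\hat\varphi)\ge\widehat Q(\varphi)$, the standard comparison argument [17] gives

$$
\gamma K\sigma^2\le\hat z^\dagger\delta M\hat z-z^\dagger\delta Mz=\mathrm{Re}\,(\hat z-z)^\dagger\delta M(\hat z+z)\le2K\sigma\|\delta M\|.
$$

This is the first inequality in Eq. (13).

**Sampling of the masks.** Let $y(\theta)=\sum_ky_ke^{ik\cdot\theta}$ be smooth. Its mean over the masks (8) differs from $\langle y\rangle$ by

$$
\eta=\sum_{k\ne0}y_k\,e^{ik\cdot\vartheta}\;\mathbf 1[k\cdot r\equiv0\bmod S].
$$

If $0<|k|_\infty<S$, the indicator equals one with probability $1/S$, because $S$ is prime. For every $k\neq0$ this probability is therefore at most $|k|_\infty/S$. Averaging over $\vartheta$ removes the cross terms in $|\eta|^2$, so

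$$
\mathbb E|\eta|\le\frac1S\sum_k|k|_\infty|y_k|,\qquad
\mathbb E|\eta|^2\le\frac1S\sum_k|k|_\infty|y_k|^2. \tag{C2}
$$

Given the masks, each $\widehat M^A_{pq}$ is an average of $S$ independent variables with uniformly bounded moments. Its conditional variance is thus $O(1/S)$. Its conditional mean has variance $O(1/S)$ by Eq. (C2). Neither bound depends on $\varphi$, which affects only the phases of the $y_k$. Summing over entries gives $\mathbb E\|\delta M\|^2=O(1/S)$ and proves Theorem 3.

## Appendix D: Asymptotic precision

**Limiting distribution.** Let $\partial_u=\sum_pu_p\partial_p$ and $V=\sum_jv(\mathbf x_j)$, and define $u^TCu=\sum_A\langle\mathrm{Var}\,V\rangle$. The gradient of $\widehat Q$ at the true wavefront is

$$
\partial_u\widehat Q(\varphi)=\sum_A\frac1S\sum_tX_t[v].
$$

Given the masks, a term has mean $\int n_\alpha v=-\partial_uF[U_\alpha]$. This is a smooth function with zero average on the torus. By Eq. (C2), the conditional means contribute only $O(1/S)$ in probability.

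The conditional variance of a term is $\mathrm{Var}\,V+\nu^{-1}\int(h*n_\alpha)(v^\sharp)^2$. Its mean over the masks converges to its torus average, again by Eq. (C2). Third moments are bounded, so Lyapunov's theorem shows that $\sqrt S\,\nabla\widehat Q(\varphi)$ tends to a centered Gaussian with covariance $C+R$.

By Appendix C, $\hat\varphi\to\varphi$ and $\widehat M\to M$ in probability. The Hessian of $\widehat Q$ between $\varphi$ and $\hat\varphi$ therefore tends to $-L$. Expanding $\nabla\widehat Q(\hat\varphi)=0$ gives

$$
\Sigma=L^{-1}(C+R)L^{-1}. \tag{D1}
$$

**Curvature and susceptibility.** Integration by parts on the torus yields

$$
u^TLu=-\sum_A\Big\langle\int n_\alpha\,\partial_u^2U_\alpha\Big\rangle=\sum_A\Big\langle\int(\partial_un_\alpha)\,v\Big\rangle=\sum_A\langle\chi(V)\rangle, \tag{D2}
$$

where $\chi(V)$ is the static susceptibility of $V$.

Let $E_i$ and $\rho_i$ be the energies and populations at fixed $\alpha$. Put $E_{il}=E_l-E_i$ and $\tilde V=V-\mathrm{Tr}\,\rho V$. First-order perturbation theory gives

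$$
(\partial_u\rho)_{il}=\tilde V_{il}\,\frac{\rho_i-\rho_l}{E_{il}} .
$$

For $E_{il}=0$ the quotient means $\rho_i/T$ at $T>0$ and zero at $T=0$. Define the nonnegative weights $\mu_{il}=|\tilde V_{il}|^2(\rho_i-\rho_l)/E_{il}$. Using $(\rho_i+\rho_l)/(\rho_i-\rho_l)=\coth(E_{il}/2T)$, we obtain

$$
\chi(V)=\sum\mu_{il},\qquad
\mathrm{Var}\,V=\sum\mu_{il}\,\varepsilon(E_{il}),\qquad
\mathcal F=\sum\frac{\mu_{il}}{\varepsilon(E_{il})}. \tag{D3}
$$

The sums run over pairs with $\mu_{il}>0$, and $\mathcal F=2\sum|(\partial_u\rho)_{il}|^2/(\rho_i+\rho_l)$ is the quantum Fisher information along $u$. The $f$-sum rule reads

$$
\sum\mu_{il}E_{il}^2=\mathrm{Tr}\,\rho\,[V,[H,V]]=\frac{\hbar^2}{m}\int n_\alpha|\nabla v|^2. \tag{D4}
$$

**Upper bound.** We follow the argument of Falk and Bruch [18]. For $T>0$,

$$
\varepsilon(E)=T+2T\sum_{j\ge1}\frac{E^2}{E^2+(2\pi jT)^2}
$$

is increasing and concave in $E^2$, and the same holds for $|E|/2$. Average the weights over masks and sum them over windows. Their total mass is then $u^TLu$ and their second moment is $u^TBu$. Jensen's inequality gives

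$$
u^TCu\le u^TLu\;\varepsilon\Big(\sqrt{u^TBu/u^TLu}\Big)\le\varepsilon(E_*)\,u^TLu .
$$

Inserting this in Eq. (D1) proves Eq. (15).

**Lower bound.** We have $\varepsilon(E_{il})\ge\varepsilon_0$ whenever $\mu_{il}>0$, so $\mathcal F\le\chi(V)/\varepsilon_0$. Related bounds for thermal states are given in Ref. [19].

The quantum Cramér-Rao inequality [20] states that every locally unbiased estimator satisfies $\mathrm{Cov}\succeq\mathcal F_{\rm tot}^{-1}$. Here $\mathcal F_{\rm tot}$ is the sum of the Fisher matrices of the independent clouds. For any fixed mask, averaging over $\varphi$ is the same as averaging over $\alpha$. Equation (D2) therefore gives $\overline{\mathcal F_{\rm tot}}\preceq SL/\varepsilon_0$. Matrix inversion is operator convex and decreasing, which yields Eq. (16).

## Appendix E: Inversion symmetry

Since $a$ is real, $e_p(-\mathbf x)=e_p(\mathbf x)^*$. Hence $U_{-\alpha}(\mathbf x)=U_\alpha(-\mathbf x)$, and so $n_{-\alpha}(\mathbf x)=n_\alpha(-\mathbf x)$. Equation (18) holds with

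$$
\kappa=\Big\langle e^{i(\alpha_q-\alpha_p)}\int n_\alpha\,g\Big\rangle .
$$

The substitution $(\alpha,\mathbf x)\to(-\alpha,-\mathbf x)$ turns this expression into its complex conjugate, so $\kappa$ is real.

Now take a thermal gas at $T>0$. Fix $g=g_{pq}$ and scale the potential by the laser power $P$. In first order, the mask average selects the term $e^{i(\alpha_p-\alpha_q)}g_{pq}^*$ of $U_\alpha$. The static response kernel is real and symmetric, so

$$
\kappa(P)=P\,\big[\chi_0(V_{\rm re})+\chi_0(V_{\rm im})\big]+O(P^2).
$$

Here $V_{\rm re}+iV_{\rm im}=\sum_jg_{pq}(\mathbf x_j)$, and $\chi_0$ is the susceptibility without light. By Eq. (D3), $\chi_0(V)>0$ unless $V$ is constant, so the bracket is positive. Thus $\kappa(P)$ is a real analytic function that is not identically zero, and its zeros are isolated. This proves part (i).

For part (ii), the matrix $J$ is real and symmetric by part (i). Extended to all vectors, $L$ is then $2[\mathrm{diag}(J\mathbf 1)-J]$, where $\mathbf 1=(1,\dots,1)^T$. By Eq. (C1), $L$ is positive semidefinite and its kernel is spanned by $\mathbf 1$. For any feasible $Y$, put $Y'_{pq}=e^{-i\varphi_p}Y_{pq}e^{i\varphi_q}$. Then

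$$
\mathrm{Tr}(MY)=\mathrm{Tr}(JY')=\sum_{p\ne q}J_{pq}-\tfrac12\mathrm{Tr}(LY').
$$

The last trace is nonnegative, and it vanishes only for $Y'=\mathbf 1\mathbf 1^T$. ∎
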